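\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Spin{\operatorname{Spin}}
\def\Spec{\operatorname{Spec}}
\def\tr{\operatorname{tr}}
\def\nm{\operatorname{n}}
\def\frakg{\mathfrak{g}}
\def\frakt{\mathfrak{t}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\JJ{\mathbb{J}}
\def\OO{\mathbb{O}}
\def\QQ{\mathbb{Q}}
\def\WW{\mathbb{W}}
\def\ZZ{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\tilde{\widetilde}

\begin{document}
\title{Must a pure ring of invariants be regular?}
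\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochster, Jeffries, Pandey, and Singh determined when the vector invariants of a classical group, in positive characteristic, form a pure subring of the ambient polynomial ring. They found that this happens only if the invariant ring is regular or the group is linearly reductive. We extend their classification to the five exceptional groups, in every positive characteristic, and the same dichotomy holds there.

We then show that the dichotomy fails for general representations. In characteristic two, the simple group $G_2$ has a representation of dimension $20$ whose invariant ring is pure and singular. In every positive characteristic, $\GL_2$ has such a representation of dimension $8$. Neither ring is isomorphic to the invariant ring of a linearly reductive group acting on a polynomial ring.
\end{abstract}
\maketitle

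\section{Introduction}

Each exceptional group has a representation that plays the part of the standard representation of a classical group. We begin by listing these. Throughout, $K$ is an algebraically closed field of characteristic $p>0$. The groups and representations below are defined over $\ZZ$; general references are \cite{GPR, SV}.

\subsection*{(a)}
Let $\OO$ be the split octonion algebra, with trace $\tr$ and norm $\nm$. Its automorphism group is $G_2$.

\subsection*{(b)}
Let $\JJ$ be the split Albert algebra, of dimension $27$, with cubic norm $N$, adjoint $x\mapsto x^\#$, and nondegenerate bilinear trace $T$. Its automorphism group is $F_4$.

\subsection*{(c)}
The linear automorphisms of $\JJ$ preserving $N$ form the simply connected group $E_6$. It acts on $\JJ$ and on the dual $\JJ^*$.

\subsection*{(d)}
The simply connected group $E_7$ acts on $\WW:=K\oplus K\oplus\JJ\oplus\JJ$, preserving a symplectic form and a quartic form; see \S\ref{sec:e7}.

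\subsection*{(e)}
The group $E_8$ acts on its Lie algebra $\frakg$.

\medskip

For a representation $V$ of a group $G$, set $S:=K[V]$. The inclusion $S^G\subseteq S$ is \emph{pure} if it stays injective after tensoring with any $S^G$-module; here this is the same as being split. For vector invariants of the general linear, symplectic, orthogonal, and special linear groups, the pure cases are determined in \cite[Theorem~1.1]{HJPS}. Our first result treats the remaining types of simple groups:

\begin{theorem}
\label{theorem:main}
Let $(G,V)$ be one of the following, with $V$ nonzero:
\[
\text{\rm(a) }(G_2,\OO^n),\quad
\text{\rm(b) }(F_4,\JJ^n),\quad
\text{\rm(c) }(E_6,\JJ^m\oplus(\JJ^*)^n),\quad
\text{\rm(d) }(E_7,\WW^n),\quad
\text{\rm(e) }(E_8,\frakg^n).
\]
Then $S^G\subseteq S$ is pure precisely when the corresponding condition holds:
\begin{enumerate}[\quad\rm(a)]
\item $n\le 3$;
\item $n\le 2$;
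\item $m+n\le 3$;
\item $n=1$, or $n=2$ and $p$ is odd;
\item $n=1$ and $p\ge 7$.
\end{enumerate}
In each pure case, $S^G$ is a polynomial ring and $S$ is a free $S^G$-module.
\end{theorem}

It is observed in \cite{HJPS} that in all of the pure classical cases, $S^G$ is regular or $G$ is linearly reductive. Theorem~\ref{theorem:main} fits this pattern, and one is led to ask whether it holds for all representations. Products of simple groups with tori give uninteresting exceptions, so there are really two questions. If $G$ is simple, does purity force $S^G$ to be regular? If $G$ is connected and reductive, does purity force $S^G$ to be the invariant ring of \emph{some} linearly reductive group? Both answers are negative.

\begin{theorem}
\label{theorem:g2:intro}
Suppose $p=2$. Let $L:=\ker(\tr)/K1$ be the irreducible $6$-dimensional representation of $G:=G_2$, and set $V:=L\oplus L\oplus\OO$. Then $S^G\subseteq S$ is pure, and
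\[
S^G\ \cong\ K[u,v,x,z,X_1,X_2,Y]/(X_1X_2+z^2+x^2Y).
\]
This ring is singular, and is not isomorphic to the invariant ring of a linearly reductive group acting on a polynomial ring over $K$.
\end{theorem}

For the second question, there are examples in each characteristic among the classical groups themselves:

\begin{theorem}
\label{theorem:gl:intro}
Let $p$ be arbitrary and $t\ge2$. Let $G:=\GL_t(K)$ act on the space $V$ of pairs of $t\times t$ matrices by
\[
g\cdot(A,Z)\ :=\ \big((\det g)^{-p}\,gAg^{-1},\ g^{(p)}Z\big).
\]
Then $S^G\subseteq S$ is pure, and $S^G$ is the singular ring
\[
K[X,z_1,\dots,z_t]/\big(z_i^p-c_i(X)\ |\ 1\le i\le t\big),
\]
where $X$ is a $t\times t$ matrix of indeterminates. For $t=2$, it is not isomorphic to the invariant ring of a linearly reductive group acting on a polynomial ring over $K$.
\end{theorem}

We do not decide whether purity forces regularity when $G$ is semisimple and $p$ is odd.

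Theorem~\ref{theorem:g2:intro} also bears on Popov's conjecture that, in characteristic zero, $S$ is free over $S^G$ whenever $G$ is connected and the quotient map is equidimensional. A proof of this is given in the recent preprint \cite{Loc}. Our representation of $G_2$ is equidimensional, so the statement fails in characteristic two even when $S^G$ is a direct summand of $S$; see Remark~\ref{remark:equidim}.

Theorem~\ref{theorem:main} is the union of Theorems~\ref{theorem:g2}, \ref{theorem:albert}, \ref{theorem:e7}, and~\ref{theorem:e8}. The pure cases in (a)--(d) are derived from Schwarz's work over $\CC$ \cite{Sc1, Sc2}. For the others, we show in \S\ref{sec:pure} that a weak form of purity passes to stabilizers, with no separability hypothesis. This substitutes for the slice method used in \cite{Sc1}; the chain of stabilizers that we follow is used for a different problem by Panyushev--Yakimova \cite{PY}. Generators for the vector invariants of $G_2$ in odd characteristic are due to Zubkov--Shestakov \cite{ZS}, and separating invariants in characteristic two to Lopatin--Zubkov \cite{LZ}. The case $n=1$ of (e) is assembled from known results, chiefly \cite{Br, De, KM}. Theorems~\ref{theorem:g2:intro} and~\ref{theorem:gl:intro} are proved in \S\ref{sec:singular}.

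\subsection*{Notation:}
Algebraic groups are smooth, and reductive groups may be disconnected. Varieties are reduced, though possibly reducible. Stabilizers, zero sets, and fibers carry the reduced structure unless stated otherwise. For a square matrix $M$, we write $M^{(p)}$ for its entrywise $p$-th power, and $c_i(M)$ for the sum of its principal $i\times i$ minors.

\section{Pure and perfectly pure extensions}
\label{sec:pure}

A composition of pure ring homomorphisms is pure, and if a composition $A\to B\to C$ is pure, then so is $A\to B$. In particular:

\begin{lemma}
\label{lemma:sandwich}
Let $A\subseteq B$ be rings of characteristic $p$ with $B^p\subseteq A$. If $A$ is $F$-pure, then $A\subseteq B$ is pure.
\end{lemma}

\begin{proof}
The Frobenius endomorphism of $A$ factors through $B$.
\end{proof}

We use geometric reductivity in the following form:

\begin{theorem}[{\cite[Proposition~6, Theorem~12]{FK}}]
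\label{theorem:lifting}
Let $G$ be a reductive group over $K$, or a Chevalley group scheme over $\ZZ$. Let $B\to C$ be an equivariant surjection of finitely generated algebras over the base, with $pC=0$. Then each $h\in C^G$ has a power $h^{p^e}$ in the image of $B^G$.
\end{theorem}

The cited results provide some power of $h$. To obtain a $p^e$-th power, apply them to $s+h\in C[s]$. If $(s+h)^k$ lifts, where $k=p^ek'$ with $k'$ prime to $p$, then so does its coefficient $k'h^{p^e}$.

Write $A_\infty$ for the perfection of $A$, i.e., the direct limit of $A$ along Frobenius.

\begin{definition}
Let $G$ act on an affine variety $Y$. The pair $(G,Y)$ is \emph{perfectly pure} if $(K[Y]^G)_\infty\to K[Y]_\infty$ is pure.
\end{definition}

A direct limit of pure homomorphisms is pure, so purity implies perfect purity. The converse holds if $K[Y]^G$ is $F$-pure, since this ring is then pure in its perfection.

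\begin{example}
\label{example:sl2}
The pair $(\SL_2,(K^2)^3)$ is not perfectly pure. Indeed, the invariant ring is a polynomial ring in three minors, and it is not a pure subring by \cite[Theorem~1.1(d)]{HJPS}.
\end{example}

\begin{lemma}
\label{lemma:descent}
Let $G$ be reductive, and let $(G,Y)$ be perfectly pure.
\begin{enumerate}[\quad\rm(1)]
\item If $Y=C\times Y'$ for affine $G$-varieties $C$ and $Y'$, and $C$ has a fixed point, then $(G,Y')$ is perfectly pure.
\item If $Y'\subseteq Y$ is the zero set of a family of invariants, then $(G,Y')$ is perfectly pure.
\item Let $Y\to O$ be an equivariant morphism to a homogeneous $G$-variety. If $o\in O$ has stabilizer $H$ and fiber $Y'$, then $(H,Y')$ is perfectly pure.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $B:=K[Y]$ and $A:=B^G$.

(1) Evaluation at the fixed point shows that $A':=K[Y']^G$ is a retract of $A$. Hence $A'_\infty\to B_\infty$ is pure, and this map factors through $K[Y']_\infty$.

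(2) Let $I\subseteq A$ be the ideal generated by the given invariants. By base change,
\[
(A/I)_\infty\ \longrightarrow\ (A/I)_\infty\otimes_{A_\infty}B_\infty\ =\ K[Y']_\infty
\]
is pure. Its image is $(K[Y']^G)_\infty$ by Theorem~\ref{theorem:lifting}.

(3) Let $Y''$ be the scheme-theoretic fiber, and set $P:=G\times Y''$. The action map $P\to Y$ is a base change of the orbit map $G\to O$, and is therefore faithfully flat. It follows that $A_\infty\to B_\infty\to K[P]_\infty$ is pure. An invariant $f$ pulls back to $1\otimes f|_{Y''}$, so the restriction map $A_\infty\to K[Y']_\infty$ is pure.

It remains to see that its image is $(K[Y']^H)_\infty$. Given $h\in K[Y']^H$, lift it to $K[Y'']$, and view the lift $\tilde h$ as a function on $P$. If $gy=g'y'$ with $y,y'\in Y'$, then $g^{-1}g'\in H$, so $h(y)=h(y')$. Thus the two pullbacks of $\tilde h$ to $P\times_YP$ agree at all $K$-points, and differ by a nilpotent. By faithfully flat descent, some power $\tilde h^{p^e}$ comes from an element $f\in B$. This $f$ is constant on orbits, hence invariant, and it restricts to $h^{p^e}$.
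\end{proof}

By (1), perfect purity passes from a representation to its direct summands. We use this without further comment. Call a vector $u$ in a representation \emph{good} if its orbit is the zero set of a family of invariants.

\begin{corollary}
\label{corollary:slice}
Let $U$ and $V$ be representations of a reductive group $G$, and let $u\in U$ be good, with stabilizer $H$. If $(G,U\oplus V)$ is perfectly pure, then so is $(H,V)$.
\end{corollary}

\begin{proof}
Apply (2) to $Gu\times V$, and then (3) to its projection onto $Gu$.
\end{proof}

\section{Reduction from characteristic zero}
\label{sec:reduction}

A representation is \emph{cofree} if its coordinate ring is free over the invariant ring; the latter is then a polynomial ring.

\begin{theorem}[{Schwarz \cite{Sc1, Sc2}}]
\label{theorem:schwarz}
Over $\CC$, the following representations are cofree, with basic invariants of the degrees shown; exponents denote multiplicities.
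\[
\begin{array}{c|c|c|c|c}
(G_2,\OO^3) & (F_4,\JJ^2) & (E_6,\JJ^3) & (E_6,\JJ^2\oplus\JJ^*) & (E_7,\WW^2)\\ \hline
1^3,\,2^6,\,3 & 1^2,\,2^3,\,3^4,\,4 & 3^{10},\,6 & 2^2,\,3^5,\,4^3,\,5 & 2,\,4^5,\,6
\end{array}
\]
\end{theorem}

The linear invariants come from the trivial summands of $\OO$ and $\JJ$. To pass to characteristic $p$, it is enough to check a Jacobian condition:

\begin{proposition}
\label{proposition:transfer}
Let a Chevalley group scheme $G$ act linearly on a lattice $V_\ZZ$, with $V_\CC$ cofree. Let $f_1,\dots,f_d\in\ZZ[V_\ZZ]^G$ be homogeneous, with the same degrees as the basic invariants of $V_\CC$. Set $V:=V_\ZZ\otimes K$, and suppose that $df_1,\dots,df_d$ are linearly independent at a point $v\in V$. Then:
\begin{enumerate}[\quad\rm(1)]
\item One has $K[V]^G=K[f_1,\dots,f_d]$, and $V$ is cofree.
\item Suppose $f_1,\dots,f_r$ are linear, and that their zero set $V'$ contains $v$. Then $K[V']^G$ is the polynomial ring $K[f_{r+1},\dots,f_d]$, and $V'$ is cofree.
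\end{enumerate}
\end{proposition}

\begin{proof}
The $f_i$ are algebraically independent over $K$, hence also over $\QQ$. Comparing Hilbert series, they generate $\QQ[V_\QQ]^G$. So each element of $\ZZ[V_\ZZ]^G$ has the form $P(f_1,\dots,f_d)$, where $P$ has rational coefficients. These coefficients are $p$-integral, since otherwise clearing denominators would give a nontrivial relation among the $f_i$ modulo $p$. As $K[V]^G=K\otimes\FF_p[V_{\FF_p}]^G$, Theorem~\ref{theorem:lifting} shows that each element of $K[V]^G$ has a $p^e$-th power in $K[f_1,\dots,f_d]$.

Suppose $h\in K[V]$ satisfies $h^p=P(f_1,\dots,f_d)$, for a polynomial $P$ over $K$. Differentiating shows that all partial derivatives of $P$ vanish. Then $P$ is a $p$-th power, so $h\in K[f_1,\dots,f_d]$. This proves that the $f_i$ generate $K[V]^G$.

For freeness, it suffices that the $f_i$ form a regular sequence, i.e., that the nullcone has dimension at most $\dim V-d$. For a cocharacter $\lambda$ of a split maximal torus, let $U_\lambda\subseteq V_\ZZ$ be the sum of the weight spaces on which $\lambda$ is positive. By the Hilbert--Mumford criterion, the nullcone over $K$, or over $\CC$, is the union of the finitely many sets $G\cdot U_\lambda$. Over $\ZZ$, the closure of the image of the action map $G\times U_\lambda\to V_\ZZ$ is an integral scheme dominating $\Spec\ZZ$. Its generic fiber has dimension at most $\dim V-d$ since $V_\CC$ is cofree, so the same bound holds for its fiber at $p$.

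For (2), Theorem~\ref{theorem:lifting} shows that each element of $K[V']^G$ has a $p^e$-th power in $K[f_{r+1},\dots,f_d]$. The differentials of $f_{r+1},\dots,f_d$ remain independent on $V'$, so the argument above applies. Freeness follows from (1) by base change.
\end{proof}

\begin{remark}
\label{remark:summand}
In our applications $V$ is a direct sum, and the $f_i$ are multihomogeneous. The invariants of a partial sum are then generated by those $f_i$ that involve only its coordinates. These still form a regular sequence, so each partial sum is cofree.
\end{remark}

\section{Octonions}
\label{sec:g2}

Write $\OO=M_2(K)\oplus M_2(K)\ell$ by the doubling construction, and let $E_{ij}$ denote the matrix units. The bilinear form $\tr(ab)$ is nondegenerate in each characteristic. With respect to this form, the gradient of the norm at $a$ is $\bar a:=\tr(a)-a$.

\begin{proposition}
\label{proposition:g2}
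The representation $\OO^3$ of $G_2$ is cofree, with basic invariants
\[
\tr(a),\ \nm(a);\qquad \tr(b),\ \nm(b),\ \tr(ab);\qquad \tr(c),\ \nm(c),\ \tr(ac),\ \tr(bc),\ \tr((ab)c).
\]
The subrepresentation defined by $\tr(a)=\tr(b)=0$ is also cofree, with the remaining eight functions as basic invariants.
\end{proposition}

\begin{proof}
The degrees match Theorem~\ref{theorem:schwarz}, and the Jacobian matrix is block triangular. The gradients of the three groups, with respect to $a$, $b$, and $c$ in turn, are
\[
1,\ \bar a;\qquad 1,\ \bar b,\ a;\qquad 1,\ \bar c,\ a,\ b,\ ab.
\]
Each list is linearly independent at $(a,b,c)=(E_{12},E_{21},\ell)$. Since $\tr(a)=\tr(b)=0$ at this point, both parts of Proposition~\ref{proposition:transfer} apply.
\end{proof}

\begin{theorem}
\label{theorem:g2}
The pair $(G_2,\OO^n)$ is cofree if $n\le3$, and is not perfectly pure if $n\ge4$.
\end{theorem}

\begin{proof}
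The first assertion follows from Proposition~\ref{proposition:g2} and Remark~\ref{remark:summand}.

Suppose $a$ and $b$ have trace and norm zero, and $\tr(ab)=1$. Then $a^2=b^2=0$ and $ab+ba=1$. Two octonions generate an associative algebra, so there is an embedding $M_2(K)\to\OO$ with $E_{12}\mapsto a$ and $E_{21}\mapsto b$. It extends to an automorphism of $\OO$ by \cite[Corollary~1.7.3]{SV}. Thus $(E_{12},E_{21})\in\OO^2$ is good.

Its stabilizer is $\SL_2$, acting on $\OO$ by $x+y\ell\mapsto x+(gy)\ell$; see \cite[\S2.1]{SV}. If $(G_2,\OO^4)$ were perfectly pure, then $(\SL_2,\OO^2)$ would be as well, by Corollary~\ref{corollary:slice}. The latter has $(K^2)^3$ as a direct summand, contradicting Example~\ref{example:sl2}.
\end{proof}

\section{Albert algebras}
\label{sec:albert}

Set $T(a):=T(a,1)$ and $a\times b:=(a+b)^\#-a^\#-b^\#$. One has $1^\#=1$, and
\begin{align*}
T(a\times b)\ &=\ T(a)T(b)-T(a,b),\\
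N(ra+sb)\ &=\ r^3N(a)+r^2s\,T(a^\#,b)+rs^2\,T(a,b^\#)+s^3N(b).
\end{align*}
The algebra $\JJ$ contains $M_3(K)$, on which $N$ is the determinant, $\#$ is the adjugate, and $T$ is the trace form. Identify $\JJ^*$ with $\JJ$ by means of $T$. Then $N$ is $E_6$-invariant on each of $\JJ$ and $\JJ^*$, and $\#$ is an equivariant map from either one to the other.

\subsection{The invariant rings}

\begin{proposition}
\label{proposition:albert}
The pairs $(F_4,\JJ^2)$, $(E_6,\JJ^3)$, and $(E_6,\JJ^2\oplus\JJ^*)$ are cofree.
\end{proposition}

\begin{proof}
For $(a,b)\in\JJ^2$, set $x:=ra+sb$. Consider the ten $F_4$-invariants given by the coefficients, with respect to $r$ and $s$, of
\begin{equation}
\label{equation:f4}
T(x),\qquad T(x^\#),\qquad N(x),\qquad T(a^\#\times b^\#).
\end{equation}
They have the degrees required by Theorem~\ref{theorem:schwarz}, and generate the same ring as
\[
T(a),\ T(a^\#),\ N(a);\qquad N(b),\ \ T(e,b),\ \ T(e,b^\#)\quad\text{for }e\in\{1,a,a^\#\}.
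\]
To check that the differentials are independent, we may restrict to $M_3(K)^2$. Take $a$ to be diagonal with distinct entries, so that the first three differentials are independent. The elements $1,a,a^\#$ span the diagonal matrices, so the other seven functions, as functions of $b$, span the same space as the principal minors of $b$. At the permutation matrix with $b_{12}=b_{23}=b_{31}=1$, the differentials of these minors are
\[
db_{11},\quad db_{22},\quad db_{33},\quad -db_{21},\quad -db_{32},\quad -db_{13},\quad db_{12}+db_{23}+db_{31}.
\]
These are independent, so Proposition~\ref{proposition:transfer} settles the case of $F_4$.

For $(a,b,c)\in\JJ^3$, take the $E_6$-invariants $N(c)$ and the coefficients of
\[
T(x,c^\#),\qquad T(x^\#,c),\qquad N(x),\qquad T(a^\#\times b^\#,c^\#).
\]
For $(a,b,c)\in\JJ^2\oplus\JJ^*$, take $N(c)$ and the coefficients of
\[
T(x,c),\qquad T(x^\#,c^\#),\qquad N(x),\qquad T(a^\#\times b^\#,c).
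\]
Again the degrees are as required. At $c=1$, the differential of $N(c)$ is nonzero, and each list specializes to \eqref{equation:f4}. Hence Proposition~\ref{proposition:transfer} applies.
\end{proof}

\subsection{The range of purity}

\begin{theorem}
\label{theorem:albert}
The pair $(F_4,\JJ^n)$ is cofree if $n\le2$, and $(E_6,\JJ^m\oplus(\JJ^*)^n)$ is cofree if $m+n\le3$. In all other cases, these pairs are not perfectly pure.
\end{theorem}

\begin{proof}
An automorphism of $E_6$ interchanges $\JJ$ and $\JJ^*$, so the cofree cases follow from Proposition~\ref{proposition:albert} and Remark~\ref{remark:summand}. For the rest we use three standard descriptions of orbits, valid in each characteristic; see \cite{AG} for the first, and \cite{GPR} for the others.
\begin{enumerate}[\quad\rm(i)]
\item Let $\OO_1,\OO_2,\OO_3$ be the three representations of $\Spin_8$ on $\OO$ related by triality. Then $\Spin_8$ is transitive on pairs of norm one elements in $\OO_1\oplus\OO_2$. The stabilizer of $(1,1)$ is $G_2$, acting on each $\OO_i$ in the usual way.
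\item The group $F_4$ is transitive on ordered triples of orthogonal primitive idempotents. The stabilizer is $\Spin_8$, under which $\JJ=K^3\oplus\OO_1\oplus\OO_2\oplus\OO_3$.
\item The group $E_6$ is transitive on the elements of $\JJ$, or of $\JJ^*$, with $N=1$. The stabilizer of $1$ is $F_4$.
\end{enumerate}

By (i), Corollary~\ref{corollary:slice}, and Theorem~\ref{theorem:g2}, the pair $(\Spin_8,\OO_1^2\oplus\OO_2^2\oplus\OO_3^2)$ is not perfectly pure. Hence neither is $(\Spin_8,\JJ^2)$.

An element of $\JJ$ whose characteristic polynomial has distinct roots $\lambda_1,\lambda_2,\lambda_3$ can be written uniquely as $\sum\lambda_ie_i$, with the $e_i$ orthogonal primitive idempotents. By (ii), such an element is good, with stabilizer $\Spin_8$. So $(F_4,\JJ^3)$ is not perfectly pure.

Lastly, (iii) and Corollary~\ref{corollary:slice} reduce the case $m+n\ge4$ for $E_6$ to $(F_4,\JJ^3)$.
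\end{proof}

\section{Freudenthal triple systems}
\label{sec:e7}

Write elements of $\WW$ as $v=(\alpha,\beta,x,y)$. The forms preserved by $E_7$ are
\begin{align*}
\omega(v,v')\ &:=\ \alpha\beta'-\beta\alpha'+T(x,y')-T(y,x'),\\
q(v)\ &:=\ \big(\alpha\beta-T(x,y)\big)^2+4\big(\alpha N(x)+\beta N(y)-T(x^\#,y^\#)\big).
\end{align*}
The zero set of $q-1$ is the orbit of $u_0:=(1,1,0,0)$, so $u_0$ is good. If $p$ is odd, its stabilizer is $E_6$, under which $\WW=K^2\oplus\JJ\oplus\JJ^*$. If $p=2$, the stabilizer is generated by $E_6$ and the involution
\[
\sigma\colon(\alpha,\beta,x,y)\longmapsto(\beta,\alpha,y,x).
\]
For these facts see \cite[Lemma~4.3]{LS} and \cite{GL}.

\begin{theorem}
\label{theorem:e7}
The pair $(E_7,\WW^n)$ is cofree if $n=1$, or if $n=2$ and $p$ is odd. In all other cases, it is not perfectly pure.
\end{theorem}

\begin{proof}
If $n=1$, the invariant ring is a normal graded domain of dimension one. It is therefore a polynomial ring in one variable, over which $S$ is free.

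Suppose $p$ is odd. For $(u,v)\in\WW^2$, consider $\omega(u,v)$, the five coefficients of $q(u+sv)$ with respect to $s$, and the pairing $h(u,v)$ of the linear forms $dq_u$ and $dq_v$ under the symplectic form dual to $\omega$. These are integral invariants of degrees $2,4^5,6$. At $u=u_0$ one has $dq_u=2(d\alpha+d\beta)\ne0$. Setting $\tau:=\alpha\beta-T(x,y)$, one also has
\begin{align*}
\omega(u_0,v)\ &=\ \beta-\alpha,\\
q(u_0+sv)\ &=\ \big(1+s(\alpha+\beta)+s^2\tau\big)^2+4s^3\big(N(x)+N(y)\big)\\
&\qquad+4s^4\big(\alpha N(x)+\beta N(y)-T(x^\#,y^\#)\big),\\
\pm h(u_0,v)\ &=\ 4\tau(\beta-\alpha)+8\big(N(x)-N(y)\big).
\end{align*}
Since $2$ is invertible, the six functions of $v$ obtained here generate the same algebra as
\[
\alpha,\quad\beta,\quad N(x),\quad T(x,y),\quad T(x^\#,y^\#),\quad N(y).
\]
These have independent differentials when $x=1$ and $y\in M_3(K)$ is diagonal with distinct entries. So $\WW^2$ is cofree by Proposition~\ref{proposition:transfer}. If $(E_7,\WW^3)$ were perfectly pure, then $(E_6,\WW^2)$ would be too, contradicting Theorem~\ref{theorem:albert}.

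Now let $p=2$, and suppose that $(E_7,\WW^2)$ is perfectly pure. Then so is $(H,\WW)$, where $H$ is the stabilizer of $u_0$. The $H$-invariants
\[
f_1:=\alpha+\beta,\qquad f_2:=N(x)+N(y),\qquad f_3:=\alpha N(y)+\beta N(x)
\]
satisfy $f_3=N(x)f_1+\alpha f_2$. By perfect purity, there is a power $r$ of $2$ with
\[
f_3^r\ =\ h_1f_1^r+h_2f_2^r,
\]
where the $h_i$ are homogeneous $H$-invariants and $\deg h_2=r$. As $f_1$ and $f_2$ are coprime, $h_2=\alpha^r+\lambda f_1^r$ for some $\lambda\in K$. This is not fixed by $\sigma$, a contradiction.
\end{proof}

\section{The Lie algebra of type $E_8$}
\label{sec:e8}

\begin{theorem}
\label{theorem:e8}
The pair $(E_8,\frakg^n)$ is cofree if $n=1$ and $p\ge7$. In all other cases, $S^G\subseteq S$ is not pure.
\end{theorem}

\begin{proof}
Fix a maximal torus, with Lie algebra $\frakt$ and Weyl group $W$. In each characteristic, $K[\frakg]^G\cong K[\frakt]^W$ by \cite{CR}. If $p\ge7$, this is a polynomial ring of dimension $8$ by \cite{De}. The nullcone is the nilpotent variety, which has codimension $8$, so $\frakg$ is cofree.

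Suppose $p\le5$, and that purity holds for some $n$. Then $K[\frakt]^W$, being a retract of $S^G$, is a pure subring of a regular ring. It therefore splits off from each finite extension \cite{HH}, and in particular from $K[\frakt]$. The image of $W$ in $\GL(\frakt)$ is an irreducible pseudo-reflection group; for $p=2$ it is $\operatorname{O}_8^+(\FF_2)$. For such a group, splitting forces the invariants to be a polynomial ring \cite[Theorem~2]{Br}. But for $p=2,3,5$ they are not, by \cite{KM}; see the list in \cite[Theorem~3]{Br}.

It remains to show that $(G,\frakg^2)$ is not perfectly pure when $p\ge7$. Suppose that it is. Fix a root $\alpha$. No root other than $\pm\alpha$ is proportional to $\alpha$ modulo $p$, so we may choose $x\in\frakt$, defined over a finite field, at which exactly the roots $\pm\alpha$ vanish. The stabilizer $M$ of $x$ is connected \cite{St}, so it is generated by the torus and the subgroup $\SL_2$ attached to $\alpha$.

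The fiber $C$ of the adjoint quotient through $x$ consists of the elements whose semisimple part is conjugate to $x$; see \cite[\S7]{Ja}. A suitable iterate of the operation $y\mapsto y^{[p]}$ fixes $x$ and kills all nilpotent elements. It thus gives an equivariant morphism $C\to Gx$, whose fiber over $x$ contains the $M$-fixed point $x$. Applying parts (2), (3), and (1) of Lemma~\ref{lemma:descent} in this order, starting with $C\times\frakg$, shows that $(M,\frakg)$ is perfectly pure.

The weight decomposition for the connected center of $M$ expresses $\frakg$ as the direct sum of $\operatorname{Lie}M$ and the submodules spanned by the other $\alpha$-strings of roots. There are $56$ strings of length two, each a copy of $K^2$ under $\SL_2$. The strings of length one are the roots orthogonal to $\alpha$. These form a system of type $E_7$, and a base $\beta_1,\dots,\beta_7$ of it is part of a basis of the character lattice.

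Let $U$ be the sum of the root spaces for $\pm\beta_i$, with coordinates $\xi_i$ and $\eta_i$. The invariants $\xi_i\eta_i-1$ cut out a single $M$-orbit. Its stabilizer is the common kernel of the characters $\beta_i$ of $M$, which is $\SL_2$. Corollary~\ref{corollary:slice}, applied to $U$ and the sum of three strings of length two, now contradicts Example~\ref{example:sl2}.
\end{proof}

\section{Singular invariant rings}
\label{sec:singular}

We shall use Fedder's criterion \cite{Fe}: a graded complete intersection defined by $f_1,\dots,f_r$ is $F$-pure if $(f_1\cdots f_r)^{p-1}$ has a term in which each exponent is less than $p$.

\subsection{An obstruction to linear reductivity}

The proof of the next lemma computes the obstruction to lifting Frobenius modulo $p^2$, a method used by Zdanowicz \cite{Zd} and Jeffries--Singh \cite{JS}.

\begin{lemma}
\label{lemma:obstruction}
Let $h\in K[u]:=K[u_1,\dots,u_r]$, and set $g:=\partial h/\partial u_1$. Suppose that $\partial h/\partial u_i=0$ for $i\ge2$, and that $g$ and $h$ are coprime and vanish at the origin. Then
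\[
A\ :=\ K[y,w,u]/(yw-h)
\]
is not isomorphic to $B^H$ for a linearly reductive group $H$ acting on a polynomial ring $B$ over $K$.
\end{lemma}

\begin{proof}
Suppose $A=B^H$, and let $\rho\colon B\to A$ be the Reynolds operator. The $p$-th powers of the elements of a nontrivial irreducible submodule of $B$ form a submodule with no nonzero invariants. Hence $\rho(b^p)=\rho(b)^p$ for each $b\in B$.

On a polynomial ring over the Witt ring $W_2(K)$, let $\phi$ be the lift of Frobenius that raises each variable to the $p$-th power. Write $\phi(f)=f^p+p\,\delta(f)$, where $\delta(f)$ is a polynomial over $K$. Lift $h$ to $\tilde h\in W_2(K)[u]$, and set $D:=\delta(\tilde h)\in K[u]$. Differentiating the equation that defines $D$ gives
\begin{equation}
\label{equation:delta}
\partial D/\partial u_1\ =\ u_1^{p-1}g^p-h^{p-1}g.
\end{equation}

Lift $B$ to a polynomial ring over $W_2(K)$, and choose lifts $\tilde y,\tilde w,\tilde u_i$ in it. Then $\tilde y\tilde w-\tilde h(\tilde u)=pc$ for some $c\in B$, and so $(\tilde y\tilde w)^p=\tilde h(\tilde u)^p$. Applying $\phi$ to the first equation, and using the second together with Taylor's formula, yields
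\[
y^p\delta(\tilde w)+w^p\delta(\tilde y)-D-g^p\delta(\tilde u_1)\ =\ c^p\qquad\text{in }B.
\]
Applying $\rho$, we get $D\in A^p+(y^p,w^p,g^p)A$.

Grade $A$ by $\deg y=1$, $\deg w=-1$, and $\deg u_i=0$. Taking components of degree zero gives $D\in K[u]^p+(h^p,g^p)K[u]$. By \eqref{equation:delta}, it follows that $h^{p-1}g\in(h^p,g^p)$. This is impossible, since $h,g$ is a regular sequence.
\end{proof}

\subsection{Octonions in characteristic two}

\begin{proof}[Proof of Theorem~\ref{theorem:g2:intro}]
Let $V'\subseteq\OO^3$ be defined by $\tr(a)=\tr(b)=0$, and set $S':=K[V']$. By Proposition~\ref{proposition:g2}, the ring $S'$ is free over $R':=S'^G$, which is the polynomial ring in
\begin{gather*}
n_1:=\nm(a),\qquad n_2:=\nm(b),\qquad u:=\tr(ab),\qquad v:=\nm(c),\\
x:=\tr(c),\qquad w_1:=\tr(ac),\qquad w_2:=\tr(bc),\qquad y:=\tr((ab)c).
\end{gather*}
Note that $\tr(1)=0$. The subring $S\subseteq S'$ consists of the functions that are unchanged by the translations $(a,b,c)\mapsto(a+r_1,b+r_2,c)$ with $r_i\in K$. Such a translation fixes $u,v,x$, and acts on the other generators by
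\[
n_i\longmapsto n_i+r_i^2,\qquad w_i\longmapsto w_i+r_ix,\qquad y\longmapsto y+r_2w_1+r_1w_2+r_1r_2x.
\]
It therefore fixes the elements
\[
X_i:=w_i^2+n_ix^2,\qquad z:=xy+w_1w_2,\qquad Y:=y^2+n_2w_1^2+n_1w_2^2+n_1n_2x^2,
\]
and these satisfy $z^2=X_1X_2+x^2Y$. Set
\[
R:=K[u,v,x,z,X_1,X_2,Y]\ \subseteq\ S^G\qquad\text{and}\qquad P:=R[n_1,n_2]\ \subseteq\ R'.
\]

The formulae for $X_i$ and $Y$ show that $P$ contains the square of each element of $R'$, so $\dim P=8$. On the other hand, $R$ is a quotient of the six-dimensional domain displayed in the theorem. It follows that $R$ is isomorphic to that domain, and that $n_1,n_2$ are algebraically independent over $R$.

Because of the term $X_1X_2$, the ring $P$ is $F$-pure by Fedder's criterion. So $P\subseteq R'$ is pure by Lemma~\ref{lemma:sandwich}. Each of the inclusions
\[
R\ \subseteq\ P\ \subseteq\ R'\ \subseteq\ S'
\]
is thus pure. The composition factors through $S$, so $R\subseteq S$ is pure.

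We next prove that $R=S^G$. Let $f\in S^G=S\cap R'$. Since $y=(z+w_1w_2)/x$ and $w_i^2\in P$, we may write
\[
f\ =\ f_0+f_1w_1+f_2w_2+f_3w_1w_2\qquad\text{with }\ f_j\in P_x.
\]
Let $\partial_1,\partial_2$ be the derivatives along the two directions of translation. They kill $S$, $n_1$, and $n_2$, hence also $P_x$. Moreover $\partial_iw_i=x$, and $\partial_iw_j=0$ for $i\ne j$. Applying them to $f$ gives $f_3=0$, and then $f_1=f_2=0$. So $f\in R_x[n_1,n_2]$, and invariance under $n_i\mapsto n_i+r_i^2$ forces $f\in R_x$. By purity $x^kS\cap R=x^kR$ for each $k$, and hence $f\in R$.

The defining equation of $R$ has no linear term, so $R$ is singular. Lastly, the only nonzero partial derivative of $h:=z^2+x^2Y$ is $\partial h/\partial Y=x^2$, which is coprime to $h$. So Lemma~\ref{lemma:obstruction} applies.
\end{proof}

\begin{remark}
\label{remark:equidim}
The extensions $R\subseteq P$ and $R'\subseteq S'$ are free, and $P\subseteq R'$ is finite and purely inseparable. Hence the homogeneous maximal ideal of $R$ expands to an ideal of height $6$ in $S'$, and so also in $S$. Thus $V$ is equidimensional. It is not cofree, since $R$ is singular.
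\end{remark}

\subsection{Pairs of matrices}

The ring in Theorem~\ref{theorem:gl:intro} is familiar as the invariant ring of the Lie algebra $\mathfrak{gl}_t$ acting on $K[\mathfrak{gl}_t]$; see \cite{Ve, FP}. The point here is that it is also the invariant ring for a representation of a smooth connected group. The computation with Fedder's criterion below amounts to the Frobenius splitting of the nilpotent cone \cite{MK}, and uses antidiagonal terms as in \cite{Kn}.

\begin{proof}[Proof of Theorem~\ref{theorem:gl:intro}]
Set $A':=(\det Z)A$. Then $g$ sends $A'$ to $gA'g^{-1}$. Hence the elements $z_i:=c_i(A')$ and the entries of
\[
X\ :=\ Z^{-1}A'^{(p)}Z\ =\ (\det Z)^{p-1}\operatorname{adj}(Z)\,A^{(p)}Z
\]
are polynomial invariants, and $c_i(X)=z_i^p$. Let $R\subseteq S^G$ be the algebra that they generate.

Let $\psi\colon S\to K[A]$ specialize $Z$ to the identity matrix. Each orbit on which $Z$ is invertible meets this slice, so $\psi$ is injective on $S^G$. It maps $R$ onto
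\[
R_1\ :=\ K[A^{(p)},\,c_1(A),\dots,c_t(A)].
\]
The differentials $dc_i(A)$ are linearly independent, as one sees at a diagonal matrix with distinct entries. So the monomials in the $c_i(A)$ with exponents less than $p$ are linearly independent over $K(A)^p$. This shows that $R\cong R_1$ has the presentation in the theorem, and is a complete intersection. It is graded by $\deg x_{jk}=p$ and $\deg z_i=i$. Only one of its $t$ equations has a linear term, so it is singular.

Give $x_{jk}$ the weight $jk$. By the rearrangement inequality, $c_i(X)$ has a unique term of least weight, namely $\pm x_{1i}x_{2,i-1}\cdots x_{i1}$. These monomials are squarefree and pairwise coprime, so $\prod_i(z_i^p-c_i(X))^{p-1}$ has a term in which each exponent is less than $p$. Thus $R_1$ is $F$-pure, and $R_1\subseteq K[A]$ is pure by Lemma~\ref{lemma:sandwich}. Since the composition $R\to S\to K[A]$ is pure, so is $R\subseteq S$.

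Now let $f\in S^G$. Over the dual numbers, an element $g=1+\varepsilon\xi$ has $g^{(p)}=1$ and $(\det g)^p=1$. So $\psi(f)$ is killed by the vector fields $A\mapsto[\xi,A]$. At a general matrix these span a space of dimension $t^2-t$, which is the common kernel of the $dc_i(A)$. Hence $d\psi(f)$ is a $K(A)$-linear combination of the $dc_i(A)$, which means that
\[
\psi(f)\ \in\ K(A)^p\big(c_1(A),\dots,c_t(A)\big).
\]
This is the fraction field of $R_1$. As $R_1\subseteq K[A]$ is pure, $\psi(f)\in R_1$, and so $R=S^G$.

When $t=2$, eliminating $x_{22}$ leaves the single equation
\[
x_{12}x_{21}\ =\ h,\qquad\text{where }\ h:=x_{11}(z_1^p-x_{11})-z_2^p.
\]
The only nonzero partial derivative of $h$ is $\partial h/\partial x_{11}=z_1^p-2x_{11}$. It does not involve $z_2$, so it is coprime to $h$. Lemma~\ref{lemma:obstruction} completes the proof.
\end{proof}

\end{document}
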